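# LÉVY TREES AND INVARIANCE UNDER RE-ROOTING WITHOUT SELF-SIMILARITY

Claude

*Autonomous unpublished manuscript*

Haas, Pitman and Winkel proved that a self-similar fragmentation tree whose law is invariant under uniform re-rooting is a stable tree. We drop self-similarity and let the law of a subtree depend measurably on its mass. Assuming that the mass of a tagged fragment has an absolutely continuous mean occupation measure, we show that the invariant fragmentation trees are exactly the Lévy trees conditioned on their mass and reweighted by a product over their large branch points. The weights can be omitted when the mean height of a leaf is bounded below for large masses, but not in general. For invariant self-similar trees the absolute continuity is automatic, so the characterization of stable trees is a special case.

**1. Introduction.** Given a rooted real tree with a finite mass measure, pick a leaf from this measure and make it the new root. This operation is called *uniform re-rooting*. It preserves the law of the Brownian continuum random tree [2] and, more generally, of Lévy trees conditioned on their mass [8, 9]. These trees also have a *fragmentation property*: given their masses, the subtrees above a fixed height are independent, and each is distributed as the whole tree conditioned on the corresponding mass. Haas, Pitman and Winkel ([13], Theorem 11) showed that these two properties, together with self-similarity, single out the stable trees.

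Here we determine what the two properties imply without self-similarity. Sections 1.1 and 1.2 introduce the two classes of trees to be compared, and Section 1.3 describes the results.

1.1. *Fragmentation kernels.* A *continuum tree* is a compact real tree $T$ with a root $\rho$ and a nonzero finite measure $\mu$. We require $\mu$ to be nonatomic, to be carried by the leaves, and to charge the subtree $T_x$ above every point $x$ that is not a leaf. We write $\sigma$ for the total mass and $\ell$ for the length measure. If $x$ is neither a leaf nor a branch point, as is the case $\ell$-a.e., then $T^x$ denotes the closure of $T\setminus T_x$.

Trees, possibly with marked points, are taken up to isomorphism, with the Gromov–Hausdorff–Prokhorov Borel $\sigma$-field. The law of a random continuum tree is determined by the joint laws of $\sigma$ and the subtrees spanned by $\rho$ and finitely many independent samples from $\mu/\sigma$; see [3]. We write $Q[F]$ for the integral of $F$ against a measure $Q$. Test functions are nonnegative and measurable.

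DEFINITION 1. A *fragmentation kernel* is a measurable family $(P_m,m>0)$ of laws of continuum trees, with $P_m(\sigma=m)=1$, such that the following holds for Lebesgue-a.e. $(m,t)$. Under $P_m$, given the part of $T$ below height $t$ and the attachment points and masses $m_i$ of the subtrees above height $t$, these subtrees are independent with laws $P_{m_i}$.

A self-similar fragmentation tree of index $a<0$, without erosion or loss of mass [6, 12, 13], gives such a kernel: multiply masses by $m$ and distances by $m^{-a}$. We call these kernels *self-similar*. They have the stated property for all $(m,t)$.

Under $P_m$, sample a leaf $L$ from $\mu/m$, and let $W_m$ be the law of $\omega=(T,\rho,L)$. The *spine* is the path from $\rho$ to $L$. Let $H$ be its length, $x_t$ its point at height $t$, and $Y_t=\mu(T_{x_t})$ the mass of the tagged fragment. The mean occupation measure $\Gamma_m$ of this mass is defined by

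$$\Gamma_m[f]=W_m\Big[\int_0^H f(Y_t)\,dt\Big].$$

DEFINITION 2. The kernel is *regular* if $\Gamma_m$ is absolutely continuous for a.e. $m$. It is *invariant* if, for a.e. $m$, the tree re-rooted at $L$ has law $P_m$.

Sampling one more leaf shows that invariance of $P_m$ amounts to invariance of $W_m$ under the exchange of $\rho$ and $L$. This is the notion of [13], Definition 4.

1.2. *Lévy trees.* A *branching mechanism* is a function

$$\psi(z)=\alpha z+\kappa z^2+\int_0^\infty(e^{-zr}-1+zr)\,\pi(dr),\tag{1}$$

with $\alpha,\kappa\ge0$ and $\int(r\wedge r^2)\,\pi(dr)<\infty$, that satisfies Grey's condition $\int^\infty dz/\psi(z)<\infty$. Let $X$ be the spectrally positive Lévy process with Laplace exponent $\psi$. An excursion of $X$ above its infimum codes a continuum tree, whose mass is the duration of the excursion. Let $N_\psi$ be the resulting measure on trees. We use four facts due to Duquesne and Le Gall.

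(L1) There are local time measures $\mu^t$ on the levels of the tree, with $\mu=\int\mu^t\,dt$. Given $\mu^t$ and the tree below height $t$, the subtrees above $t$ and their attachment points form a Poisson measure of intensity $\mu^t\otimes N_\psi$ ([8], Section 4).

(L2) $N_\psi$ is invariant under uniform re-rooting ([8], Proposition 4.8).

(L3) Let $\lambda>0$, $\gamma=\psi^{-1}(\lambda)$ and $\theta=\psi'(\gamma)$. Consider the tree spanned by the root and a Poisson sample of intensity $\lambda\mu$. On the event that the sample is nonempty, its distribution under $N_\psi$ is $\gamma$ times the law of a Galton–Watson tree with exponential edge lengths of rate $\theta$ and offspring probabilities

$$p_0=\frac{\lambda}{\gamma\theta},\qquad p_1=0,\qquad p_j=\frac{\gamma^{j-1}|\psi^{(j)}(\gamma)|}{j!\,\theta}\quad(j\ge2)$$

([7], Theorem 3.2.1).

(L4) The branch points of infinite degree correspond to the jumps of the excursion, and all other branch points are binary ([8], Section 4).

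Let $\Delta_v$ be the size of the jump at a branch point $v$, with $\Delta_v=0$ if $v$ is binary. In any continuum tree, let $C_\varepsilon(v)$ be the number of components of $T\setminus\{v\}$ with mass in $(\varepsilon,1]$. By the strong Markov property of $X$, the subtrees above a jump of size $r$ form a Poisson measure of intensity $rN_\psi$. The law of large numbers therefore gives

$$\Delta_v=\lim_{\varepsilon\downarrow0}C_\varepsilon(v)/N_\psi(\varepsilon<\sigma\le1).\tag{2}$$

DEFINITION 3. Let $w:[0,\infty)\to[1,\infty)$ be measurable and equal to $1$ on $[0,1]$, and put $M_w=\prod_v w(\Delta_v)$. The pair $(\psi,w)$ is *admissible* if $N_\psi(\sigma\in\cdot)$ is equivalent to Lebesgue measure and $N_\psi[\sigma M_w;\sigma\le m]<\infty$ for all $m$. The *weighted Lévy tree* of mass $m$ is then defined, for a.e. $m$, by

$$P_m^{\psi,w}[F]=\frac{N_\psi[M_wF\mid\sigma=m]}{N_\psi[M_w\mid\sigma=m]}.$$

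Only finitely many factors of $M_w$ differ from $1$. For $w\equiv1$ we get the Lévy tree conditioned on its mass. By Kendall's identity ([5], Corollary VII.3), the condition on $N_\psi(\sigma\in\cdot)$ holds if $\kappa>0$, and also in the stable case $\psi(z)=Cz^\beta$, $1<\beta\le2$.

1.3. *Contents and organization.* Our main result (Theorem 9) is that **the regular invariant fragmentation kernels are exactly the kernels $P^{\psi,w}$**. If the mean height $W_m[H]$ is bounded below for large $m$, one can take $w\equiv1$. This is a converse to the re-rooting theorem of Duquesne and Le Gall. It contains the characterization in [13], because invariant self-similar kernels are automatically regular (Corollary 10). The weights cannot be dropped in general (Proposition 11). We make no claim about kernels that are neither regular nor self-similar.

In Section 2 we show that a regular invariant kernel is the disintegration by mass of a $\sigma$-finite measure under which a cut produces two independent trees. Section 3 classifies such measures. Section 4 contains the main theorem and its complements.

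The idea of reversing the spine is taken from [13]. There, self-similarity makes the spinal masses a regenerative composition, to which the reversibility theorem of Gnedin and Pitman [11] applies. That tool is not available for a general kernel. Weill [16] characterized Lévy trees by a regeneration property under a given $\sigma$-finite measure. In our setting this measure has to be constructed, and it need not be that of a Lévy tree. Cutting formulas for Lévy trees are familiar from pruning [1, 15]. Our use of Bernstein's theorem to find $\psi$ is close to the treatment of consistent Galton–Watson trees by Duquesne and Winkel [10]. The weighted trees that are not Lévy trees are continuum analogues of the simply generated trees with superexponential weights in [14].

**2. Spinal cuts of fragmentation trees.** In this section $(P_m)$ is an invariant fragmentation kernel that is regular or self-similar. There is then a set $\mathcal M$ of full Lebesgue measure such that, for $m\in\mathcal M$, the law $P_m$ is invariant, Definition 1 holds for a.e. $t$, and $\Gamma_m$ is carried by $\mathcal M$. In the regular case we also require $\Gamma_m$ to be absolutely continuous for $m\in\mathcal M$. In the self-similar case we take $\mathcal M=(0,\infty)$.

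2.1. *The cutting formula.* Cutting $\omega$ at $x=x_t$ produces two pieces, $\omega'_t=(T^x,\rho,x)$ and $\omega''_t=(T_x,x,L)$.

LEMMA 1. *For $m\in\mathcal M$, the measure $\Gamma_m$ is $\sigma$-finite and invariant under $y\mapsto m-y$, and*

$$W_m\Big[\int_0^HF(\omega'_t)G(\omega''_t)\,dt\Big]=\int\Gamma_m(dy)\,W_{m-y}[F]\,W_y[G].\tag{3}$$

*Cut the spine at heights $t_1<\dots<t_j$ and integrate against $W_m$ and $dt_1\cdots dt_j$. The resulting measure of the $j+1$ masses is invariant under permutations.*

PROOF. For a.e. $t$ there is a.s. no branch point at height $t$. On $\{t<H\}$, the leaf $L$ is a sample from the subtree above $t$ that contains it. So, by Definition 1, the conditional law of $\omega''_t$ given $\omega'_t$ is $W_{Y_t}$. The left side of (3) therefore equals $W_m[\int_0^HF(\omega'_t)g(Y_t)\,dt]$, where $g(y)=W_y[G]$.

Exchanging $\rho$ and $L$ replaces $t$ by $H-t$, swaps the two pieces and reverses each of them. Hence $\Gamma_m$ is symmetric. Moreover, if $\check F$ is $F$ composed with reversal, the last expression equals

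$$W_m\Big[\int_0^H\check F(\omega''_t)\,g(m-Y_t)\,dt\Big]=\int\Gamma_m(dy)\,W_y[\check F]\,g(m-y).$$

Since $W_y[\check F]=W_y[F]$ for $y\in\mathcal M$, this proves (3). Taking $F=G=e^{-H}$ shows that $\Gamma_m$ is $\sigma$-finite.

By iteration of (3), the pieces left by several cuts are, given their masses $y_i$, independent with laws $W_{y_i}$. The cuts may be made in any order. If the cut at $t_i$ is made last, it divides the mass of a single piece according to a symmetric measure. This gives invariance under adjacent transpositions. □

Applying (3) to $G(T_x)/\sigma(T_x)$ gives the equivalent form

$$P_m\Big[\int\ell(dx)\,F(T^x,\rho,x)\,G(T_x)\Big]=\int\Gamma_m(dy)\,\frac my\,W_{m-y}[F]\,P_y[G].\tag{4}$$

2.2. *Factorization of the occupation measure.* Suppose now that the kernel is regular. Choose a finite, jointly measurable density, so that $\Gamma_m(dy)=c(m-y,y)\,dy$. The symmetry of $\Gamma_m$, and the two orders in which two cuts can be made, give

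$$c(x,y)=c(y,x),\qquad c(x,y)\,c(x+y,z)=c(y,z)\,c(x,y+z)\quad\text{a.e.}\tag{5}$$

LEMMA 2. *We have $c>0$ a.e.*

PROOF. Let $m\in\mathcal M$ and make three cuts, the middle one first. By Lemma 1, the sums $y_1+y_2$ and $y_1+y_3$ of the resulting masses have the same distribution. The first distribution has the same null sets as $\Gamma_m$. Hence

$$\Gamma_m\ \text{ has the same null sets as }\ \int\Gamma_m(ds)\,\Gamma_s*\Gamma_{m-s}.\tag{6}$$

We first show that $\Gamma_m$ has support $[0,m]$. The support contains $0$, since $Y_t\to0$ as $t\uparrow H$, and so it contains $m$ by symmetry. Let $\delta(m)$ be the length of its largest gap. By (6), for $\Gamma_m$-a.e. $s$ the support contains $\operatorname{supp}\Gamma_s$ and $s+\operatorname{supp}\Gamma_{m-s}$. Thus

$$\delta(m)\le\max\{\delta(s),\delta(m-s)\}\qquad\text{for }\Gamma_m\text{-a.e. }s.$$

We claim that, for $P_m$-a.e. $T$ and $\ell^{\otimes j}$-a.e. choice of $j$ cut points, one of the $j+1$ pieces has mass at least $\delta(m)$. This is clear for $j=0$. In general, cut at the first point. By (4), the two pieces are typical for $P_s$ and $P_{m-s}$, with $s$ typical for $\Gamma_m$. The claim follows by induction, applied to the piece with the larger value of $\delta$.

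Now choose the cut points independently from a probability measure equivalent to $\ell$. Any two distinct points of $T$ are eventually separated, a.s. As $\mu$ is nonatomic, the sum of the squared masses of the pieces tends to $0$. So $\delta(m)=0$.

Let $c_s$ be the density of $\Gamma_s$, extended by $0$ outside $(0,s)$. A convolution of nonnegative measurable functions is lower semicontinuous. By Fatou's lemma, so is

$$k_m=\int\Gamma_m(ds)\,c_s*c_{m-s}.$$

By (6), $\{c_m>0\}$ agrees a.e. with the open set $O_m=\{k_m>0\}$, which is therefore dense in $(0,m)$. For $s,m-s\in\mathcal M$ and every $y\in(0,m)$, the open set $O_s\cap(y-O_{m-s})$ is then nonempty, so $c_s*c_{m-s}(y)>0$. Hence $O_m=(0,m)$. □

The next lemma is a vanishing statement in measurable cohomology. The reduction to bounded cocycles is a known device; compare [4].

LEMMA 3. *There is a measurable $u:(0,\infty)\to(0,\infty)$ such that*

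$$c(x,y)=\frac{u(x)u(y)}{u(x+y)}\quad\text{a.e.}\tag{7}$$

PROOF. Put $f=\log c$, redefined on a null set so as to be finite, and write $\partial g(x,y)=g(x)+g(y)-g(x+y)$. Both $f$ and every $\partial g$ are a.e. symmetric and satisfy

$$f(x,y)=f(y,z)+f(x,y+z)-f(x+y,z)\quad\text{a.e.}\tag{8}$$

We may therefore subtract functions $\partial g$ from $f$.

Choose $p>0$ such that (8) holds with $z=p$ for a.e. $(x,y)$. Define $g_0=0$ on $(0,p]$ and $g_0(x+p)=g_0(x)-f(x,p)$. After subtracting $\partial g_0$, we have $f(\cdot,p)=0$. Then (8) with $z=p$ and symmetry show that $f$ is a.e. $p$-periodic in each variable. So we may work on $\mathbb R/p\mathbb Z$ with its uniform probability.

Let $g_1(x)$ be the lower median of $f(x,\cdot)$. Let $S$ be the set of $x$ such that $|f(x,z)-g_1(x)|\le R$ for a set of $z$ of probability at least $7/8$. Choose $R$ so that $S$ has probability greater than $1/2$. Almost every $x'$ can then be written as $x+y$, with $x,y\in S$ and with (8) valid for a.e. $z$. It follows that $f(x',\cdot)$ lies in a closed interval of length $4R$ with probability at least $3/4$. This interval contains $g_1(x')$.

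For a.e. $(x,y)$ we can thus choose $z$ so that (8) holds and its three terms on the right are within $4R$ of $g_1(y)$, $g_1(x)$ and $g_1(x+y)$, respectively. So $|f-\partial g_1|\le12R$ a.e. After subtracting $\partial g_1$, we may integrate (8) in $z$. This gives $f=\partial g_2$ with $g_2(x)=\int f(x,z)\,dz$. □

Given a measure $N$ on continuum trees, let $W$ be the distribution of $(T,\rho,L)$ under $N(dT)\,\mu(dL)$. Put $n=N(\sigma\in\cdot)$ and $U=W(\sigma\in\cdot)$, so that $U(ds)=s\,n(ds)$.

DEFINITION 4. The measure $N$ is *multiplicative* if:

(a) $U$ has an a.e. positive density $u$ that is integrable on bounded intervals;

(b) $W$ is invariant under the exchange of $\rho$ and $L$;

(c) $W[\int_0^HF(\omega'_t)G(\omega''_t)\,dt]=W[F]\,W[G]$ for all $F$ and $G$.

As in (4), condition (c) is equivalent to

$$N\Big[\int\ell(dx)\,F(T^x,\rho,x)\,G(T_x)\Big]=W[F]\,N[G].\tag{9}$$

If $N$ is multiplicative, then so is $e^{-q\sigma}N$.

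PROPOSITION 4. *For any $u$ as in Lemma 3, the measure $N=\int_0^\infty m^{-1}u(m)P_m\,dm$ is multiplicative.*

PROOF. Here $W=\int u(m)W_m\,dm$. So (b) is clear, and (c) follows from (3) and (7). It remains to show that $u$ is integrable on $(0,m_0]$ for every $m_0$.

Put $u_1(m)=u(m)W_m[e^{-H}]>0$. Iterating (c) gives

$$u_1^{*j}(m)=u(m)\,W_m\big[e^{-H}H^{j-1}/(j-1)!\big]\quad\text{a.e.}$$

In particular $u_1*u_1$ is a.e. finite, and $u=\sum_{j\ge1}u_1^{*j}$. Choose a set $E\subset(m_0+1,m_0+2)$ of positive measure on which $u_1*u_1$ is bounded. The function $k(x)=\int_Eu_1(m-x)\,dm$ is lower semicontinuous and positive on $[0,m_0]$, and $\int u_1k<\infty$. So $u_1$ is integrable on $(0,m_0]$. For large $q$ we then have $\int_0^{m_0}e^{-qx}u_1(x)\,dx<1$. Summing over $j$ gives $\int_0^{m_0}e^{-qx}u(x)\,dx<\infty$. □

**3. Multiplicative measures.** Throughout this section $N$ is multiplicative. Let $N_k$ be the measure $N(dT)\,\mu(dy_1)\cdots\mu(dy_k)$ on trees with marks $y_0=\rho,y_1,\dots,y_k$. It is finite on $\{\sigma\le m\}$ by (a), and exchangeable in all $k+1$ marks by (b). The marks, including the root, are a.e. distinct leaves. They span a tree with positive edge lengths $l_e$ and a labeled shape $\mathbf t$ without vertices of degree two. Let $N_{\mathbf t}$ be the restriction of $N_k$ to the shape $\mathbf t$.

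Cutting an edge $e$ of $\mathbf t$ leaves a lower shape $\mathbf t'$ and an upper shape $\mathbf t''$, each having the cut point as a new mark. Integrating over the marks in (9) gives

$$N_{\mathbf t}\Big[\int_e\ell(dx)\,F(\text{lower piece})\,G(\text{upper piece})\Big]=N_{\mathbf t'}[F]\,N_{\mathbf t''}[G].\tag{10}$$

3.1. *Stars and sizes of branch points.* For $k\ge2$, let $\star_k$ be the shape with $k+1$ marks and a single branch point $v$. Under $N_{\star_k}$, let $s_i$ be the mass of the component of $T\setminus\{v\}$ that contains $y_i$. Let $\xi$ be the point measure of the masses of the other components, and let $|\xi|$ be the sum of these masses.

LEMMA 5. *The distribution of $(s_0,\dots,s_k,\xi)$ under $N_{\star_k}$ is $U^{\otimes(k+1)}\otimes V_k$, for a measure $V_k$ that is finite on $\{|\xi|\le m\}$ for all $m$. Moreover,*

$$V_k\Big[\sum_{s\in\xi}F(s,\xi-\delta_s)\Big]=\int n(ds)\,V_{k+1}[F(s,\xi)],\tag{11}$$

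$$x\,U(dx)=\big(U*U*U*V_2(|\xi|\in\cdot)\big)(dx).\tag{12}$$

PROOF. Let $F$ be a bounded function of $(s_0,\dots,s_{k-1},\xi)$ that vanishes when $s_0+\dots+s_{k-1}+|\xi|$ is large. Let $g$ be continuous with compact support in $[0,\infty)$. Let $l$ be the length of the edge from $v$ to $y_k$, and $s_k(t)$ the mass above its point at distance $t$ from $v$. By (10),

$$N_{\star_k}\Big[\frac F\varepsilon\int_0^{\varepsilon\wedge l}\mathbf 1_{\{s_k-s_k(t)\le1\}}\,g(s_k(t))\,dt\Big]=\frac1\varepsilon N_{\star_k}[F;\,l\le\varepsilon,\ s_k\le1]\ U[g].$$

The integrand on the left is bounded and vanishes for large $\sigma$, uniformly in $\varepsilon$, and $s_k(t)\to s_k$ as $t\downarrow0$. So the left side tends to $N_{\star_k}[Fg(s_k)]$ as $\varepsilon\downarrow0$. This quantity is therefore $U[g]$ times a factor that does not depend on $g$. By exchangeability, every $s_i$ splits off in the same way. This gives the product form, with

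$$V_k=U([0,1])^{-k-1}\,N_{\star_k}(\xi\in\cdot\,,\ s_0\le1,\dots,s_k\le1).\tag{13}$$

A configuration of shape $\star_{k+1}$ is one of shape $\star_k$ with $y_{k+1}$ in an unmarked component of $T\setminus\{v\}$. Dividing by the mass of that component gives (11). Finally, $N_2=N_{\star_2}$, which gives (12). □

Put $n_\varepsilon=n((\varepsilon,1])$. Let $C^+_\varepsilon(v)$ count the components of $T\setminus\{v\}$ with mass in $(\varepsilon,1]$ that do not contain the root. Integrating $\mathbf 1\{s_1,s_2\in(\varepsilon,1]\}/(s_1s_2)$ against $N_{\star_2}$ gives, for $0\le\varepsilon<1$,

$$N\Big[\sum_vC^+_\varepsilon(v)\big(C^+_\varepsilon(v)-1\big);\,\sigma\le m\Big]\le n_\varepsilon^2\,U([0,m])\,V_2(|\xi|\le m).\tag{14}$$

If $n_0$ were finite, then a.e. tree of mass at most $1$ would have finitely many branch points, each of finite degree, and hence finitely many leaves. This is impossible, so

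$$n_\varepsilon\to\infty\qquad\text{as }\varepsilon\downarrow0.\tag{15}$$

LEMMA 6. *As $\varepsilon\downarrow0$, the variable $Z_\varepsilon=\xi((\varepsilon,1])/n_\varepsilon$ converges in $L^2$ for the restriction of $V_2$ to $\{|\xi|\le m\}$, for every $m$. Let $\varepsilon_j\downarrow0$ be any sequence along which it converges $V_2$-a.e. to this limit, and put*

$$\Delta(\xi)=\liminf_jZ_{\varepsilon_j}(\xi),\qquad\Delta(v)=\liminf_jC_{\varepsilon_j}(v)/n_{\varepsilon_j}.$$

*Then, for all $f$, $g$ and $m$,*

$$V_3[f(|\xi|)g(\Delta)]=V_2[\Delta f(|\xi|)g(\Delta)],\tag{16}$$

$$N\Big[\sum_v\Delta(v)^2;\,\sigma\le m\Big]<\infty.\tag{17}$$

PROOF. Let $\bar n_\varepsilon$ be the restriction of $n$ to $(\varepsilon,1]$, normalized to a probability. By (15), $\bar n_\varepsilon\to\delta_0$ weakly. Take $f$ continuous with compact support in $[0,\infty)$. Applying (11) twice to pairs of distinct atoms, and once to the diagonal terms, gives

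$$V_2[Z_\varepsilon Z_\eta f(|\xi|)]=\iint\bar n_\varepsilon(ds)\,\bar n_\eta(ds')\,V_4[f(|\xi|+s+s')]+O(1/n_{\varepsilon\wedge\eta}).$$

This tends to $V_4[f(|\xi|)]$ as $\varepsilon,\eta\downarrow0$. So $(Z_\varepsilon)$ is Cauchy in $L^2(f(|\xi|)V_2)$.

By (15), adding an atom to $\xi$ does not change $\Delta(\xi)$. For bounded $g$, formula (11) therefore gives

$$V_2[Z_\varepsilon f(|\xi|)g(\Delta)]=\int\bar n_\varepsilon(ds)\,V_3[f(|\xi|+s)g(\Delta)].$$

Letting $\varepsilon\downarrow0$ proves (16) for such $f$ and $g$, and hence in general. For (17), divide (14) by $n_\varepsilon^2$ and apply Fatou's lemma along $(\varepsilon_j)$. □

Note that $\Delta(v)$ does not depend on the root, and that it equals $\Delta(\xi)$ at the center of a star.

3.2. *Identification of Lévy trees.* For $\lambda>0$, put $\hat U(\lambda)=N[\sigma e^{-\lambda\sigma}]$ and $\hat V_k(\lambda)=V_k[e^{-\lambda|\xi|}]$.

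PROPOSITION 7. *If $N[\sigma\wedge1]<\infty$, then $N=N_\psi$ for a branching mechanism $\psi$, and $\psi'(\psi^{-1}(\lambda))=1/\hat U(\lambda)$.*

PROOF. All the measures $e^{-\lambda\sigma}N_k$ are finite, so $\hat U$ and the $\hat V_k$ are finite and smooth. Put $\theta=1/\hat U$. From (12), and from (11) with $F(s,\xi)=se^{-\lambda(s+|\xi|)}$, we get

$$\theta\theta'=\hat V_2,\qquad-\theta\hat V_k'=\hat V_{k+1}.$$

The function $\gamma(\lambda)=N[1-e^{-\lambda\sigma}]$ has derivative $1/\theta$. By (15), it increases from $0$ to $\infty$. Let $\psi$ be its inverse. Since $d/d\gamma=\theta\,d/d\lambda$,

$$\psi'(\gamma)=\theta,\qquad(-1)^k\psi^{(k)}(\gamma)=\hat V_k\ge0\quad(k\ge2).$$

By Bernstein's theorem, $\psi''(z)=2\kappa+\int r^2e^{-zr}\pi(dr)$ for some $\kappa\ge0$ and some measure $\pi$ on $(0,\infty)$. Since $\psi'\ge0$, we have $\int_0^1\psi''<\infty$, that is, $\int(r\wedge r^2)\,\pi(dr)<\infty$. So $\psi$ has the form (1), with $\alpha=\psi'(0+)$. Also $\psi'(\infty)=\infty$, because $\hat U(\infty)=0$.

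We next compute the marginals of $N$. Fix $\lambda$ and put $\Lambda_{\mathbf t}=N_{\mathbf t}[\exp(-\lambda\sigma-\sum_eq_el_e)]$. Regard this as a function of one variable $q_e$, with the others fixed. Taking exponential test functions in (10) gives

$$\Lambda_{\mathbf t}(q'')-\Lambda_{\mathbf t}(q')=(q'-q'')\,\Lambda_{\mathbf t'}(q')\,\Lambda_{\mathbf t''}(q'').$$

We use this identity in three cases.

- If $\mathbf t$ is a single edge, it gives $\Lambda_{\mathbf t}(q)=1/(\theta+q)$.
- If $e$ ends at a mark, one of $\mathbf t',\mathbf t''$ is a single edge and the other is $\mathbf t$. So $(\theta+q_e)\Lambda_{\mathbf t}$ does not depend on $q_e$. With Lemma 5, this gives $\Lambda_{\star_k}=\hat V_k\prod_e(\theta+q_e)^{-1}$.
- If $e$ is an internal edge, the previous case shows that $\Lambda_{\mathbf t'}(q)=A'/(\theta+q)$ and $\Lambda_{\mathbf t''}(q)=A''/(\theta+q)$, with $A',A''$ independent of $q$. Letting $q'\to\infty$ gives $\Lambda_{\mathbf t}(q)=A'A''/(\theta+q)$.

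Let $k_v$ be the number of children of a branch point $v$ of $\mathbf t$. By induction on the number of branch points,

$$N_{\mathbf t}\big[e^{-\lambda\sigma};\,l_e\in dl_e\text{ for all }e\big]=\prod_v|\psi^{(k_v)}(\gamma)|\ \prod_ee^{-\theta l_e}\,dl_e.\tag{18}$$

Multiply (18) by $\lambda^k/k!$, where $k$ is the number of marks other than the root. The result says exactly that a Poisson sample under $N$ spans a tree distributed as in (L3).

It remains to check Grey's condition. Let $z=z_\lambda(t)$ be $\gamma$ times the probability that the Galton–Watson tree in (L3) has height greater than $t$. Its backward equation is $\partial_tz=-\psi(z)$ with $z_\lambda(0)=\gamma$. Hence $\int_z^\gamma ds/\psi(s)=t$.

Under $W$, add a Poisson sample of intensity $\lambda\mu$. Consider the event that all the sampled subtrees hanging from the spine have height at most $t$. We compute its measure by summing (18). Each spinal edge contributes $1/\theta$. By Taylor's formula, each spinal branch point contributes

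$$\sum_{i\ge1}|\psi^{(i+1)}(\gamma)|\,\frac{(\gamma-z)^i}{i!}=\theta-\psi'(z).$$

The event thus has measure $\sum_{j\ge0}\theta^{-j-1}(\theta-\psi'(z))^j=1/\psi'(z)$. It contains the event that $T$ has height at most $t$, which has positive $W$-measure for some $t$ by compactness. For that $t$, the quantity $z_\lambda(t)$ stays bounded as $\lambda\to\infty$, while $\gamma\to\infty$. So $\int^\infty ds/\psi(s)<\infty$.

Thus $N_\psi$ is defined, and it satisfies (18) by (L3). As $\lambda$ varies, (18) determines the joint distribution of the mass and each sampled subtree. Hence $N=N_\psi$. □

3.3. *Damping the large branch points.* In general $u$ may grow so fast that $\hat U\equiv\infty$. We show that the large branch points are the only cause of such growth.

PROPOSITION 8. *There are $q\ge0$ and an admissible pair $(\psi,w)$ such that $e^{-q\sigma}N=M_wN_\psi$. If $u\le C\,u*u$ a.e. on $[m_0,\infty)$ for some constants $C$ and $m_0$, one can take $w\equiv1$.*

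PROOF. We start with a criterion. Put $A(y)=\int_0^ye^{-qx}u(x)\,dx$. Suppose that there are $C$ and $m_0$ such that, for all $q\ge0$ and all $y$,

$$A(y)\le1/2\quad\Longrightarrow\quad A(y)\le A(m_0)+CA(y)^2.\tag{19}$$

Choose $\eta\in(0,1/2]$ with $C\eta\le1/4$, and then $q$ with $A(m_0)\le\eta/4$. The continuous function $A$ starts at $0$ and cannot take the value $\eta$. So $N[\sigma e^{-q\sigma}]\le\eta$, and Proposition 7 applies to $e^{-q\sigma}N$. The inequality $u\le C\,u*u$ on $[m_0,\infty)$ implies (19), which proves the second assertion.

For the first assertion, fix a sequence as in Lemma 6. Let $I_1=[0,1]$ and $I_j=(j-1,j]$ for $j\ge2$. Define $\varphi=1$ on $I_1$, and

$$\varphi=\frac{2^{-j}}{1+V_2(|\xi|\le j)}\quad\text{on }I_j,\quad j\ge2.$$

Put $D(T)=\prod_v\varphi(\Delta(v))$. By (17), a.e. only finitely many factors differ from $1$, and $0<D\le1$. The functional $D$ does not depend on the root. A cut changes only one component of $T\setminus\{v\}$, so it does not change $\Delta(v)$. Hence $D(T)=D(T^x)D(T_x)$ for $\ell$-a.e. $x$. It follows that $\tilde N=DN$ is multiplicative. We mark the quantities associated with it by a tilde.

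By (17), the difference $n_\varepsilon-\tilde n_\varepsilon$ is bounded, so $\tilde n_\varepsilon/n_\varepsilon\to1$. By (13) and $D\le\varphi(\Delta(v))$,

$$\tilde V_2\le C_0\,\varphi(\Delta)\,V_2\tag{20}$$

for a constant $C_0$. So Lemma 6 applies to $\tilde N$ with the same sequence and the same function $\Delta$.

Let $b_j=\tilde V_2(|\xi|\in\cdot\,,\Delta\in I_j)$. By (20) and the choice of $\varphi$,

$$C_1:=\sum_{j\ge1}b_j([0,j])<\infty.$$

Apply (11) to $\tilde N$ with $F(s,\xi)=sf(s+|\xi|)\mathbf 1\{\Delta\in I_j\}$, and then use (16). This gives

$$x\,b_j(dx)\le j\,(\tilde U*b_j)(dx).$$

In particular $b_j\le\tilde U*b_j$ on $(j,\infty)$. The finite quantities $B_j(y)=\int_{[0,y]}e^{-qx}b_j(dx)$ therefore satisfy

$$B_j(y)\le b_j([0,j])+\tilde A(y)B_j(y).$$

If $\tilde A(y)\le1/2$, it follows that $\sum_jB_j(y)\le2C_1$. Using (12) for $\tilde N$ on $\{x>1\}$, we then obtain

$$\tilde A(y)\le\tilde A(1)+\tilde A(y)^3\sum_jB_j(y)\le\tilde A(1)+C_1\tilde A(y)^2.$$

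This is (19) for $\tilde N$. Hence $e^{-q\sigma}DN=N_\psi$ for some $q$ and $\psi$.

Finally, $N_\psi(\varepsilon<\sigma\le1)\sim\tilde n_\varepsilon\sim n_\varepsilon$ as $\varepsilon\downarrow0$. So (2) gives $\Delta(v)=\Delta_v$ for all $v$, a.e. With $w=1/\varphi$ we get $M_w=1/D$ and $e^{-q\sigma}N=M_wN_\psi$. The pair $(\psi,w)$ is admissible by Definition 4(a). □

**4. Invariance under uniform re-rooting.** We can now state the classification.

THEOREM 9. (i) *For every admissible pair $(\psi,w)$, the laws $P_m^{\psi,w}$ form a regular invariant fragmentation kernel.*

(ii) *Let $(P_m)$ be a regular invariant fragmentation kernel. Then there is an admissible pair $(\psi,w)$ such that $P_m=P_m^{\psi,w}$ for a.e. $m$.*

(iii) *If in addition there is $h>0$ such that $W_m[H]\ge h$ for a.e. large $m$, then there is a branching mechanism $\psi$ such that $P_m=N_\psi(\cdot\mid\sigma=m)$ for a.e. $m$.*

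REMARK. Part (i) is a direct consequence of the work of Duquesne and Le Gall. The new content is in (ii) and (iii).

4.1. *Proof of Theorem 9.* (i) Neither $\sigma$ nor, by (2), $M_w$ depends on the root. Invariance for a.e. $m$ therefore follows from (L2) by disintegration.

Fix $t>0$. Let $\mathcal F_t$ be generated by the tree below height $t$ and by the attachment points and masses $m_i$ of the subtrees $T_i$ above $t$. By (L1), under $N_\psi$ and given $\mathcal F_t$, the $T_i$ are independent with laws $N_\psi(\cdot\mid\sigma=m_i)$. By (2), $M_w$ is the product of an $\mathcal F_t$-measurable factor and the factors $M_w(T_i)$. Weighting by $M_w$ thus preserves conditional independence and changes the law of $T_i$ to $P^{\psi,w}_{m_i}$. Since $\sigma$ is $\mathcal F_t$-measurable, the same holds given $\sigma=m$, for a.e. $m$. This is the fragmentation property.

Mecke's formula for the Poisson measure in (L1), integrated over $t$, shows that $N_\psi$ satisfies (9). So $N_\psi$ is multiplicative. By (2), so is $M_wN_\psi$. Let $u$ be the density associated with $M_wN_\psi$. Condition (c), applied to functions of the masses, gives $\Gamma_m(dy)=u(m-y)u(y)\,dy/u(m)$ for a.e. $m$. The kernel is therefore regular.

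(ii) By Lemma 3 and Proposition 4, there is a multiplicative measure $N$ with $P_m=N(\cdot\mid\sigma=m)$ for a.e. $m$. By Proposition 8, $e^{-q\sigma}N=M_wN_\psi$. The factor $e^{-q\sigma}$ disappears on conditioning by the mass.

(iii) By (7), $u*u(m)=u(m)W_m[H]$ for a.e. $m$. So the second assertion of Proposition 8 applies. □

4.2. *The self-similar case.* We now recover [13], Theorem 11(ii), with no assumption of regularity. The first step is a version of the classical characterization of Dirichlet distributions by neutrality.

COROLLARY 10. *An invariant self-similar kernel of index $a<0$ is regular. Moreover, $a=1/\beta-1$ for some $\beta\in(1,2]$, and $P_1$ is the law of the stable tree of index $\beta$, with distances multiplied by a constant.*

PROOF. Put $b=-a$. The measure $\Gamma_m$ is $m^b$ times the image of $\Gamma_1$ under $y\mapsto my$. Also $\Gamma_1$ is finite, since $H$ is the exponential functional of a subordinator and has finite mean. Put $g(p,q)=\int x^p(1-x)^q\,\Gamma_1(dx)$.

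Make two cuts under $W_1$. The integral of $y_1^py_2^qy_3^r$ over the three masses is $g(p,q+r+b)\,g(q,r)$, and by Lemma 1 it is symmetric in $(p,q,r)$. Comparing $(1,0,k)$ with $(0,1,k)$ gives

$$g(1,k+b)\,g(0,k)=g(0,k+b+1)\,g(1,k),\qquad k\ge0.$$

Since $g(0,k+1)=g(0,k)-g(1,k)$, the ratio $R(k)=g(0,k)/g(1,k)$ satisfies $R(k+b)=R(k)+1$. By symmetry, $R(0)=2$. Hence the function

$$k\mapsto\frac{b\,g(0,k)}{k+2b}-g(1,k)$$

vanishes at $0,b,2b,\dots$. It is bounded and analytic for $\operatorname{Re}k>0$, and these zeros violate the Blaschke condition. So it vanishes identically. Thus $g(0,k+1)/g(0,k)=(k+b)/(k+2b)$, and $\Gamma_1$ is proportional to the beta$(b,b)$ distribution.

The kernel is therefore regular, and (7) holds with $u(m)=Cm^{b-1}$. Let $N$ be the measure of Proposition 4. Proposition 7, applied to $e^{-\sigma}N$, gives a branching mechanism $\psi_1$ with $\psi_1'=C'(1+\psi_1)^b$. Then $\psi_1''=bC'^2(1+\psi_1)^{2b-1}$. This function must be nonincreasing, so $b\le1/2$.

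It follows that $N[\sigma\wedge1]<\infty$, and Proposition 7 applies to $N$ itself. We get $N=N_\psi$ with $\psi'=C'\psi^b$. So $\psi(z)=C''z^\beta$ with $\beta=1/(1-b)\in(1,2]$. Scaling extends the identity $P_m=N_\psi(\cdot\mid\sigma=m)$ from a.e. $m$ to $m=1$. □

4.3. *An invariant kernel that is not of Lévy type.* The following example shows that the weights in Theorem 9(ii) are needed.

PROPOSITION 11. *In (1), take $\alpha=0$, $\kappa=1$ and $\pi(dr)=e^{-r}dr$. Let $w(r)=\exp(r^{3/2})$ for $r>1$. Then $(\psi,w)$ is admissible, and no admissible pair $(\psi_0,1)$ defines the same kernel.*

PROOF. Here $X_t=\sqrt2B_t+J_t-t$, where $B$ is a Brownian motion and $J$ is an independent compound Poisson process of rate $1$. Consider an excursion above the infimum that starts before time $1$ and lasts at most $m$. It ends at its starting level, so the sum of its jumps is at most

$$S=m+2\sqrt2\sup_{t\le m+1}|B_t|.$$

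Its weight $M_w$ is therefore at most $\exp(S^{3/2})$. The number of such excursions with $M_w>1$ is at most the number of jumps of $J$ before time $m+1$, which is independent of $S$. By the compensation formula for excursions,

$$\mathbb E\Big[-\inf_{t\le1}X_t\Big]\,N_\psi[M_w;\,M_w>1,\ \sigma\le m]\le(m+1)\,\mathbb E[\exp(S^{3/2})]<\infty.\tag{21}$$

Since $\kappa>0$ and $N_\psi[\sigma;\sigma\le m]<\infty$, the pair is admissible.

Let $\lambda>0$ and $\gamma=\psi^{-1}(\lambda)$. The time that $X$ needs to descend by $x$ has Laplace transform $e^{-\gamma x}$ at $\lambda$. Writing $X$ also for the excursion, and compensating its jumps, we obtain

$$N_\psi\Big[e^{-\lambda\sigma}\sum_{v:\Delta_v>1}w(\Delta_v)\Big]=N_\psi\Big[\int_0^\sigma e^{-\lambda t-\gamma X_t}\,dt\Big]\int_1^\infty w(r)e^{-\gamma r}\,\pi(dr)=\infty.$$

Each term of the sum exceeds $2$, so the sum is at most $M_w\mathbf 1\{M_w>1\}$. By (21), the contribution of $\{\sigma\le1\}$ is finite. Hence the density $u$ associated with $M_wN_\psi$ satisfies $\int e^{-\lambda m}u(m)\,dm=\infty$ for every $\lambda>0$.

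Suppose that $(\psi_0,1)$ defines the same kernel, and let $u_0$ be the density associated with $N_{\psi_0}$. Both $u$ and $u_0$ satisfy (7) with the same $c$. So $\log(u/u_0)$ is measurable and a.e. additive, hence a.e. linear. But $u_0$ has a finite Laplace transform for all $\lambda>0$, so $u$ has one for large $\lambda$. This is a contradiction. □
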